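# A short proof of Naji's theorem by sorting chord ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naji characterized circle graphs by the solvability of a system of linear equations over $\mathbb F_2$. We give a short, self-contained and constructive proof. Starting from any solution, we sort the chord ends by repeated partitioning, as in quicksort, and show that the resulting cyclic order is a chord diagram of the graph.

## 1. Introduction

Graphs are finite and simple. A *chord diagram* is a finite set of chords of a circle with distinct ends. Its intersection graph is a *circle graph*. Two chords cross exactly when their ends alternate around the circle.

**Theorem 1 (Naji [9]).** *A graph $G$ is a circle graph if and only if there are values $\beta(v,w)\in\mathbb F_2$, one for each ordered pair of distinct vertices, such that for distinct vertices $x,v,w$:*

1. *$\beta(v,w)+\beta(w,v)=1$ if $vw$ is an edge;*
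2. *$\beta(x,v)+\beta(x,w)=0$ if $vw$ is an edge but $xv$ and $xw$ are not;*
3. *$\beta(v,w)+\beta(w,v)+\beta(x,v)+\beta(x,w)=1$ if $xv$ and $xw$ are edges but $vw$ is not.*

**Previous proofs.** Naji's proof, in his thesis, is very long. Gasse [3] derived the theorem from Bouchet's difficult excluded vertex-minor characterization of circle graphs [2]. Traldi [10] gave a proof based on Bouchet's reduction theorem for prime graphs [1].

The simplest previous proof known to us is the self-contained one of Geelen and Lee [5], which builds on a method of Geelen and Gerards [4]. The main difficulty is that a solution $\beta$ need not come from any chord diagram. Geelen and Lee use a uniqueness lemma for diagrams, and an analysis of minimal covers of a circle by arcs, to show that in a connected graph such a failure already occurs on a claw or a $K_4$. Two further arguments, one for each of these obstructions, produce a split of the whole graph. They finish by induction, composing diagrams along the split.

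**What is new.** We prove that one elementary sorting procedure turns *every* solution into a chord diagram of $G$, whether or not the solution comes from a diagram (Theorem 2). The proof checks an invariant and involves at most three vertices at a time. It needs no splits, local complementation, uniqueness of diagrams, or analysis of induced paths and cycles, and it uses no outside result. The difficulty above is dealt with by one observation: whenever the sorting exchanges an end of one chord with an end of another, against the advice of $\beta$, it also exchanges their other ends.

**Sources of ideas.** Reading $\beta$ as saying on which side of a chord an end lies is standard [5, 10]. Section 2 restates the reorientation of solutions due to Gasse [3]. The two kinds of triangle in Lemma 3 are the counterparts of the claw and the $K_4$ in [5]. Partition refinement is a familiar tool for transitive orientation [7, 8]. We were also guided by the analogy with Ghouila-Houri's theorem [6] that a graph with a quasi-transitive orientation has a transitive one.

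## 2. Ends and sides

Give each vertex $v$ two formal *ends* $v_0,v_1$. The letters $o,p,q,r$ denote ends, and $p'$ is the other end of the vertex of $p$. We write $p\sim q$ if the vertices of $p$ and $q$ are adjacent.

Extend a function $\beta$ to pairs of ends of distinct vertices by setting, in $\mathbb F_2$,

$$
s(v_i,w_j)=\begin{cases}\beta(v,w)+i+j&\text{if $vw$ is an edge},\\ \beta(v,w)+i&\text{otherwise.}\end{cases}
$$

This is the unique function with $s(v_0,w_0)=\beta(v,w)$ that satisfies

- **(N0)** $s(p',q)\ne s(p,q)$ always, and $s(p,q')\ne s(p,q)$ if and only if $p\sim q$.

Naji's equations are equivalent to the following, for all ends $p,q,r$ of distinct vertices:

- **(N1)** $s(p,q)+s(q,p)=1$ if $p\sim q$.
- **(N2)** $s(p,q)+s(p,r)=0$ if $q\sim r$, $p\not\sim q$ and $p\not\sim r$.
- **(N3)** $s(q,r)+s(r,q)+s(p,q)+s(p,r)=1$ if $p\sim q$, $p\sim r$ and $q\not\sim r$.

Indeed, for ends with subscript $0$ these are Naji's equations. By (N0), replacing an end by the other end of its vertex changes an even number of terms in each equation.

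**Necessity in Theorem 1.** Given a chord diagram, let $s(p,q)=0$ if $q$ lies on the clockwise arc from $p$ to $p'$, and let $s(p,q)=1$ otherwise. Then (N0), (N1) and (N2) are immediate. For (N3), the preceding remark and the symmetry between $q$ and $r$ let us assume that the clockwise order is $p,q,r,p',r',q'$. The only nonzero term is then $s(r,q)$. So $\beta(v,w)=s(v_0,w_0)$ is a solution. ∎

For sufficiency we may assume that $G$ is connected, because a solution restricts to each component and diagrams of the components can be drawn on disjoint arcs. From now on $G$ is connected, has $n\geq 1$ vertices, and has a function $s$ satisfying (N0)–(N3).

## 3. The sorting procedure

An *arrangement* is a partition of the $2n$ ends into nonempty *blocks*, placed in clockwise order around a circle. Think of a block as a small arc within which the order is still undecided. A vertex is *long* if its two ends lie in different blocks, and *short* otherwise.

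To *refine at* a long vertex $x$, do the following for both ends $p$ of $x$. Replace the block $K$ containing $p$ by the three consecutive blocks

$$
K^-=\{q\in K\setminus\{p\}:s(p,q)=1\},\qquad \{p\},\qquad K^+=\{q\in K\setminus\{p\}:s(p,q)=0\},
$$

in this clockwise order, omitting empty ones.

**Theorem 2.** *Choose any end $o$, and start with two blocks: $\{o\}$ and the set of all other ends. While some long vertex has an end in a block of size greater than one, refine at any such vertex. After at most $n$ refinements all blocks are singletons, and their cyclic order is a chord diagram of $G$.*

This gives the sufficiency in Theorem 1. Each step takes $O(n)$ time, so a diagram is obtained from any solution in $O(n^2)$ time.

## 4. Proof of Theorem 2

### The invariant

Let $z$ be the vertex of $o$. We only consider arrangements in which $z$ is long, as it is at the start.

Let $v\neq z$, and let $q$ be an end of $v$. An end $r$ of another vertex is *inside* $v$ if $s(q,r)\ne s(q,o)$, and *outside* $v$ otherwise. This notion depends neither on the arrangement nor, by (N0), on the choice of $q$. Also by (N0), a neighbour of $v$ has exactly one end inside $v$, while a non-neighbour has both or neither.

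A *tie* is a pair of ends of long vertices that lie in the same block. An arrangement is *good* if it satisfies (A)–(D) below.

> **(A)** Every tie $\{q,r\}$ has $s(q,r)\neq s(r,q)$.

Given (A), direct each tie by writing $q\to r$ when $s(q,r)=0$. The *pattern* of two long vertices is the cyclic order of their four ends given by the blocks, with each tie $q\to r$ broken by putting $q$ just before $r$. This is well defined, since a block contains at most two of the four ends.

> **(B)** Two long vertices alternate in their pattern if and only if they are adjacent.
>
> **(C)** If $v$ is short and $w$ is a neighbour of $v$, then the end of $w$ inside $v$ lies in the block of $v$.
>
> **(D)** If $v$ is short and $w$ is a long non-neighbour of $v$, then both ends of $w$ are outside $v$.

The relation $\to$ need not be transitive, but its directed triangles come in pairs.

**Lemma 3.** *If $p\to q\to r\to p$ in a good arrangement, then $p',q',r'$ lie in one block and also form a directed triangle, in one direction or the other.*

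*Proof.* The ends $p,q,r$ lie in one block and belong to three distinct long vertices. We have $s(p,q)\ne s(p,r)$ and $s(q,r)\ne s(r,q)$. So among these three vertices, those of $q$ and $r$ cannot form the only adjacent pair, by (N2), or the only non-adjacent pair, by (N3). By cyclic symmetry, the three vertices are pairwise adjacent or pairwise non-adjacent.

Read the blocks clockwise, starting with the block of $p,q,r$. Say that one end *precedes* another if its block comes earlier, or if the two form a tie directed from the first to the second. If the three vertices are pairwise adjacent, then (B) shows that $p'$ precedes $q'$, $q'$ precedes $r'$, and $r'$ precedes $p'$. If they are pairwise non-adjacent, all three relations are reversed. Either cycle is possible only within a single block. ∎

### Refinement preserves the invariant

**Lemma 4.** *Refining a good arrangement $\Pi$ at a long vertex $x$ gives a good arrangement $\Pi^*$.*

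*Proof.* Call a vertex *old* if it is long in $\Pi$, and *new* if it is short in $\Pi$ but long in $\Pi^*$. By (N0), a short non-neighbour of $x$ stays short. If $v$ is a short neighbour of $x$, then by (C) its block in $\Pi$ contains the end of $x$ that is inside $v$, and by (N0) the refinement separates the ends of $v$. Thus the new vertices are exactly the short neighbours of $x$.

We now verify the four conditions for $\Pi^*$. Whenever (A)–(D) are used as hypotheses, they refer to $\Pi$.

**Condition (D).** Let $v$ be short in $\Pi^*$. Then $v$ is not adjacent to $x$. By (D), the ends of all old non-neighbours of $v$, including $x$, are outside $v$. A new non-neighbour of $v$ is adjacent to $x$, so by (N2) its ends are outside $v$ too.

**Condition (C).** Let $v$ be short in $\Pi^*$, let $q$ be an end of $v$, and let $r\sim q$ be inside $v$. By (C), $q$ and $r$ share a block of $\Pi$. To see that they stay together, it suffices to show that $s(p,q)=s(p,r)$ for each end $p$ of $x$.

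As just noted, $p\not\sim q$ and $p$ is outside $v$. If $p\not\sim r$, apply (N2). If $p\sim r$, then (N3) gives $s(p,q)+s(q,p)+s(r,p)+s(r,q)=1$. Applying (N1) to the last two terms, we get

$$
s(p,q)+s(p,r)=1+s(q,p)+s(q,r)=0,
$$

because $p$ is outside $v$ and $r$ is inside $v$.

**Condition (A).** Let $\{q,r\}$ be a tie in $\Pi^*$. Neither end belongs to $x$. If both belong to old vertices, they were already tied in $\Pi$. So suppose that $q$ belongs to a new vertex $v$. The block of $\Pi$ containing $q$ and $r$ then contains the end $p$ of $x$ that is inside $v$. We have $p\sim q$, and $s(p,q)=s(p,r)$ because $q$ and $r$ stayed together.

If $r\sim q$, apply (N1). If $r\not\sim q$ and $r\sim p$, apply (N3). In the remaining case the vertex of $r$ is adjacent to neither $v$ nor $x$, so it is old. Hence $r$ is tied with $p$ in $\Pi$, and $r$ is outside $v$ by (D). Using (N2), (A) and (N1), in that order,

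$$
s(r,q)=s(r,p)=1+s(p,r)=1+s(p,q)=s(q,p).
$$

This differs from $s(q,r)$, because $p$ is inside $v$ and $r$ is outside $v$.

**Condition (B), for two old vertices $v,w$.** Their pattern can change only if the refinement *reverses* a tie $q\to r$ between their ends, by putting $r$ in an earlier one of $K^-,\{p\},K^+$ than $q$. By (A), a tie involving $p$ is never reversed. So a reversal means that $r\in K^-$ and $q\in K^+$, that is, $p\to q\to r\to p$. In other words, a tie is reversed exactly when it forms a directed triangle with an end of $x$.

By Lemma 3, if $\{q,r\}$ is reversed, then $\{q',r'\}$ is also a tie and is also reversed. Thus either the pattern is unchanged, or $v$ and $w$ simply trade places in it. Neither outcome affects whether they alternate.

**Condition (B), for a new vertex $v$ and an old or new vertex $w$.** Let $K$ be the block of $v$ in $\Pi$, and let $p\in K$ be the end of $x$ inside $v$. Name the ends of $v$ so that $q\in K^-$ and $q'\in K^+$. By (N1), $s(q,p)=0$, so an end $r$ is inside $v$ exactly when $s(q,r)=0$.

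We claim that, in the pattern of $v$ and $w$, an end $r$ of $w$ lies on the clockwise arc from $q$ to $q'$ if and only if $r\in K$ and $r$ is inside $v$. This is clear if $r\notin K$ or $r=p$. If $r\in K^-$, it lies on the arc exactly when $q\to r$, that is, when $s(q,r)=0$. If $r\in K^+$, it lies on the arc exactly when $r\to q'$, that is, when $s(q',r)=1$, which again means $s(q,r)=0$. This proves the claim.

If $w$ is adjacent to $v$, then by (C) exactly one of its ends lies on the arc. If $w$ is an old non-neighbour, then by (D) neither end does. If $w$ is a new non-neighbour, then its ends share a block of $\Pi$ and are both inside or both outside $v$, so both or neither lie on the arc. Hence $v$ and $w$ alternate exactly when they are adjacent. ∎

### Conclusion

The initial arrangement is good. Only $z$ is long, so (A) and (B) are vacuous. Conditions (C) and (D) hold because $o$ is outside every short vertex and all other ends share a block. By Lemma 4, every later arrangement is good.

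After refinement at $x$, both ends of $x$ form singleton blocks. So the procedure stops after at most $n$ refinements, and then every end of a long vertex forms a singleton block.

Suppose that a short vertex remains. Since $z$ is long and $G$ is connected, some short vertex $v$ has a long neighbour $w$. By (C), an end of $w$ lies in the block of $v$, a contradiction.

Thus all vertices are long and all blocks are singletons. By (B), the ends of two vertices alternate exactly when the vertices are adjacent. This proves Theorem 2, and with it Theorem 1. ∎

## 5. An example

Take $K_4$ on $\{a,b,c,d\}$, with

$$
\beta(a,b)=\beta(b,c)=\beta(c,a)=\beta(d,a)=\beta(d,b)=\beta(d,c)=1
$$

and all other values $0$. This is an example from [5] of a solution that comes from no chord diagram. With $o=a_1$, refining at $a$ gives

$$
\{a_1\},\ \{b_0,c_1,d_1\},\ \{a_0\},\ \{b_1,c_0,d_0\}.
$$

Both large blocks are directed triangles. Refining at $b$ gives the cyclic order

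$$
a_1,\ d_1,\ b_0,\ c_1,\ a_0,\ d_0,\ b_1,\ c_0 .
$$

The ties $c_1\to d_1$ and $c_0\to d_0$ have both been reversed, and the result is a chord diagram of $K_4$.
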